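\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\bigskip\bigskip\refstepcounter{section}%
\centerline{\bf \S \thesection. #1}\nopagebreak\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
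\end{center}
\centerline{\bf \large THE $\alpha$-INVARIANTS OF TORIC FANO MANIFOLDS}
\centerline{\bf \large FROM FINITE GROUPS TO MAXIMAL COMPACT GROUPS}

\sect{Introduction}

\noindent Let $X$ be a Fano manifold of dimension $n$ and $G$ a compact group of automorphisms of $X$. Tian's invariant $\alpha_G(X)$ measures how singular a $G$-invariant K\"ahler potential can become, and $X$ is K\"ahler-Einstein when it exceeds $\frac n{n+1}$ \cite{T1}. Restricting to Bergman potentials of level $m$ gives the invariants $\alpha_{m,G}(X)$. For $G$ a maximal compact subgroup of $\Aut(X)$, Tian asked whether $\alpha_{m,G}(X)=\alpha_G(X)$ for all large $m$ (\cite[Question 1]{T2}, see also \cite[Problem 1.1]{JR}).

\bigskip
\noindent Suppose that $X$ is toric, with torus $T$, compact torus $K(T)$, ray generators $b_1,\dots,b_d$ and anticanonical polytope $\Sigma=\{u\mid \pr u{b_i}\ge-1\text{ for all }i\}$. Let $N(T)$ be the normalizer of $T$ in $\Aut(X)$ and $W(X)=N(T)/T$. For a subgroup $H\subset W(X)$ let $\Sigma^H$ be its fixed set in $\Sigma$, and put
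$$a(H)=\frac1{1+\max\{\pr u{b_i}\mid u\in\Sigma^H,\ 1\le i\le d\}}.$$
Extending work of Batyrev and Selivanova \cite{BS}, Song \cite{S} proved that $\alpha_G(X)=a(W(X))$ for $G=K(T)\rtimes W(X)$. Other polarizations, singular toric varieties and group compactifications were studied in \cite{D,A,BJ,LZ}, and a valuative approach for connected groups, with applications to spherical varieties, is given in \cite{G,Y}. The closest earlier result is due to Jin and Rubinstein \cite{JR}: if $G=K(T)\rtimes H$, then $\alpha_{m,G}(X)=\alpha_G(X)=a(H)$ for every $m\geq1$.

\bigskip
\noindent The theorems of Song and of Jin and Rubinstein require $K(T)\subset G\subset N(T)$. The second inclusion excludes the group in Tian's question whenever $\Aut(X)$ has a nontrivial semisimple part. The first excludes all finite groups. A formula for the finite groups $H$ was stated in \cite[Lemma 5.1]{CS}, but its proof is known to be in error (see \cite[\S1.3]{JR}). In this paper we drop both inclusions. We only ask that $G$ contain the finite group $T[k]=\{t\in T\mid t^k=1\}$, and we determine in every dimension exactly which $k$ suffice.

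\bigskip
\noindent For any compact $G\subset \Aut(X)$, we always denote by $H$ the image of $G\cap N(T)$ in $W(X)$. The main results are the following.

\begin{theorem}\label{main}
Let $X$ be a toric Fano manifold of dimension $n$, and let $G$ be any compact subgroup of $\Aut(X)$ which contains $T[k]$ for some $k\ge\max\{n+1,6\}$. Then either\\
$(a)$ $X$ is a product of projective spaces, $G$ is transitive, and $\alpha_{m,G}(X)=\alpha_G(X)=\infty$, or\\
$(b)$ $\alpha_{m,G}(X)=\alpha_G(X)=a(H)$ for all $m\ge1$. This number is $1$ if $\Sigma^H=\{0\}$, and is at most $\frac12$ otherwise.

\noindent For every $n\geq 1$ and every $k<\max\{n+1,6\}$, there are a toric Fano $n$-fold $X$ and a finite group $G\supset T[k]$ with $\alpha_G(X)\ne a(H)$.
\end{theorem}

\noindent Every maximal compact subgroup of $\Aut(X)$ has a conjugate containing $K(T)\rtimes W(X)$. So for toric manifolds Tian's question has a positive answer in its original form.

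\begin{corollary}
Let $X$ be a toric Fano manifold and $G$ a maximal compact subgroup of $\Aut(X)$. Then $\alpha_{m,G}(X)=\alpha_G(X)$ for all $m\ge1$. The common value is $a(W(X))$ unless $X$ is a product of projective spaces.
\end{corollary}

\noindent Inside the normalizer we need no hypothesis on $G$, and the only obstruction to Song's formula lies in the open orbit. Let $\beta_G(X)$ be the analogue of $\alpha_G(X)$ in which only local integrability on $T$ is required (see \S2). Let $M_G$ be the lattice of characters of $T$ which are trivial on $G\cap T$, and let
$$\lambda(G)=\inf\{t>0\mid t(\Sigma-\Sigma)\cap M_G\ne\{0\}\}\in(0,\infty]$$
be its first Minkowski minimum with respect to the difference body of $\Sigma$.

\begin{theorem}\label{norm}
If $X$ is a toric Fano manifold and $G$ is any compact subgroup of $N(T)$, then
$$\alpha_G(X)=\min\{a(H),\beta_G(X)\}\qquad\text{and}\qquad\beta_G(X)\ge\lambda(G).$$
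If $\beta_G(X)\ge a(H)$, then $\alpha_{m,G}(X)=\alpha_G(X)=a(H)$ for all $m\ge1$. This is the case when $G\supset T[k]$ for some $k\ge n+1$.
\end{theorem}

\begin{corollary}\label{split}
For every subgroup $H\subset W(X)$ and every $k\ge1$,
$$\alpha_{T[k]\rtimes H}(X)=\min\{a(H),\,k\,\alpha_H(X)\}.$$
If $H$ acts trivially on $\Pic(X)$, or if $H\subset\{\pm1\}$, this equals $\min\{a(H),k\lambda(H)\}$.
\end{corollary}

\noindent The method also gives a statement about all compact groups, which does not require $X$ to be toric.

\begin{theorem}\label{finite}
If $X$ is a Fano manifold, then $\alpha_G(X)$ takes only finitely many values as $G$ runs over the compact subgroups of $\Aut(X)$.
\end{theorem}

\noindent We do not obtain a closed formula for $\beta_G(X)$ in general. An example in \S6 shows that there is none in terms of $\Sigma$, $H$ and $G\cap T$ alone.

\sect{Notations}

\noindent Let $X$ be a Fano manifold and $G\subset\Aut(X)$ a compact group. Fix a $G$-invariant hermitian metric on $-K_X$ with positive curvature form $\omega\in c_1(X)$.

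\begin{definition}
Let $P_G$ be the set of smooth $G$-invariant functions $\varphi$ with $\sup\varphi=0$ and $\omega+\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\varphi>0$. Let $P_{m,G}$ consist of those $\varphi\in P_G$ of the form $\frac1m\log\sum|s_j|^2$, where $\{s_j\}$ is a basis of $H^0(X,-mK_X)$. Then $\alpha_G(X)$, respectively $\alpha_{m,G}(X)$, is the supremum of the $c$ for which $\int_Xe^{-c\varphi}\omega^n$ is bounded on $P_G$, respectively on $P_{m,G}$.
\end{definition}

\noindent For a nonzero subspace $V\subset H^0(X,-mK_X)$ spanned by $s_1,\dots,s_r$, write $|V|^2=\sum|s_j|^2$. This is well defined up to bounded factors. For an open set $U\subset X$ put
$$c_U(V)=\sup\{c\mid |V|^{-2c/m}\in L^1_{loc}(U)\}.$$
We shall use the following two theorems.

\begin{theorem}[Demailly {\cite[Appendix A]{CS}}]\label{dem}
$\alpha_G(X)=\inf c_X(V)$, where the infimum is over all $m\geq1$ and all nonzero $G$-invariant subspaces $V\subset H^0(X,-mK_X)$.
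\end{theorem}

\begin{theorem}[Demailly--Koll\'ar {\cite[Theorem 0.2]{DK}}]\label{dk}
Let $K$ be a compact set in a complex manifold. For $\varphi$ plurisubharmonic, let $c(\varphi)$ be the supremum of the $c$ such that $e^{-c\varphi}$ is integrable near $K$. Then $c(\varphi)$ is lower semicontinuous in the $L^1_{loc}$ topology. If $c<c(\varphi)$ and $\varphi_j\to\varphi$, then $e^{-c\varphi_j}\to e^{-c\varphi}$ in $L^1$ near $K$.
\end{theorem}

\noindent For a prime divisor $E$ on a smooth birational model $Y\to X$, the log discrepancy of $v=\ord_E$ is $A_X(v)=1+\ord_EK_{Y/X}$. We put $v(V)=\min_{s\in V}v(s)$. By change of variables, $A_X(v)\ge\frac cm v(V)$ whenever $|V|^{-2c/m}$ is integrable near a general point of the center of $v$.

\bigskip
\noindent Now let $X$ be toric. Let $M$ and $N$ be the lattices of characters and of one-parameter subgroups of $T$. Let $D_i$ be the divisor corresponding to $b_i\in N$, and let $s_B$ be a section of $-K_X$ with divisor $B=\sum D_i$. Then
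$$H^0(X,-mK_X)=\bigoplus_{u\in m\Sigma\cap M}\C\,\chi^us_B^m ,$$
so sections correspond to Laurent polynomials with exponents in $m\Sigma$. We identify $T$ with the open orbit and $W(X)$ with the stabilizer of $1\in T$ in $N(T)$. Thus $W(X)$ is the symmetry group of the fan, $N(T)=T\rtimes W(X)$, and $N(T)$ preserves the line $\C s_B$.

\begin{definition}
$\beta_G(X)=\inf c_T(V)$, with $V$ as in Theorem \ref{dem}.
\end{definition}

\noindent For every nonzero $G$-invariant $V\subset H^0(X,-mK_X)$ we have
\begin{equation}\label{sand}
\alpha_G(X)\le\alpha_{m,G}(X)\le c_X(V).
\end{equation}
The first inequality is clear. For the second, take orthonormal bases of $V$ and $V^\perp$ for a $G$-invariant inner product. Since $-K_X$ is very ample, $\frac1m\log(|V|^2+\epsilon|V^\perp|^2)$ lies in $P_{m,G}$ up to an additive constant which stays bounded as $\epsilon\to0$. Now apply Fatou's lemma.

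\sect{Integrability of Laurent polynomials}

\noindent The estimate in this section is modelled on the theorems of Koll\'ar \cite{K} and of Ein and Lazarsfeld \cite{EL} on theta divisors. Up to a factor depending on the dimension it follows from the multiplicity bounds of Ambro and Ito \cite{AI}, but we need the exact constant. H\"ormander's theorem is combined with the Paley-Wiener theorem in the spirit of Nazarov \cite{Nz}.

\begin{proposition}\label{laurent}
Let $Q\subset\R^r$ be compact and convex, and let $f\ne0$ be a Laurent polynomial with exponents in $Q$. If $\gamma>0$ and $\gamma(Q-Q)\cap\Z^r=\{0\}$, then $|f|^{-2\gamma}$ is locally integrable on $(\C^*)^r$.
\end{proposition}

\begin{proof}
For $z=x+iy\in\C^r$ put $\psi(z)=2\gamma\log|f(e^{z_1},\dots,e^{z_r})|$. This function is plurisubharmonic and $2\pi i\Z^r$-periodic. It satisfies $\psi\le2\gamma h_Q(x)+C$, where $h_Q$ is the support function of $Q$. By the H\"ormander-Bombieri theorem \cite[Theorem 4.4.4]{H1}, there is an entire function $F\not\equiv0$ with
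\begin{equation}\label{hb}
\int_{\C^r}|F|^2e^{-\psi}(1+|z|^2)^{-3r}<\infty .
\end{equation}
The mean value inequality on unit balls gives $|F(z)|\le C(1+|z|)^{3r}e^{\gamma h_Q(x)}$. By the Paley-Wiener-Schwartz theorem \cite[Theorem 7.3.1]{H2}, $F(z)=\mu(e^{\pr\cdot z})$ is the Laplace transform of a distribution $\mu$ supported in $\gamma Q$.

Let $\rho\not\equiv 0$ be a smooth function supported in a small ball about $0$, and put $\eta=\mu*\rho\in C_c^\infty(\R^r)$. If the ball is small enough, no two distinct points of the support of $\eta$ differ by an element of $\Z^r$. The Laplace transform $\Phi$ of $\eta$ is the product of $F$ and the transform of $\rho$. Hence $\eta\not\equiv0$, and we fix $\xi$ with $\eta(\xi)\ne0$. Poisson summation for the function $u\mapsto\eta(\xi+u)e^{\pr uz}$ gives
\begin{equation}\label{poisson}
\sum_{\nu\in\Z^r}e^{-\pr\xi{z+2\pi i\nu}}\Phi(z+2\pi i\nu)=\sum_{u\in\Z^r}\eta(\xi+u)e^{\pr uz}=\eta(\xi).
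\end{equation}

Let $\Omega\subset\C^r$ be a ball. For bounded $x$, the transform of $\rho$ decays faster than any power of $|y|$. So by (\ref{hb}) and the periodicity of $\psi$, the norms in $L^2(\Omega,e^{-\psi})$ of the terms on the left of (\ref{poisson}) decay faster than any power of $|\nu|$. Therefore the nonzero constant $\eta(\xi)$ belongs to $L^2(\Omega,e^{-\psi})$.
\end{proof}

\begin{corollary}\label{eigen}
Let $S$ be a compact torus, $\Lambda\subset S$ a closed subgroup, and $M_\Lambda$ the lattice of characters of $S$ trivial on $\Lambda$. Let $Q$ be a compact convex set and $c>0$ with $c(Q-Q)\cap M_\Lambda=\{0\}$. If a Laurent polynomial $f\ne0$ on $S^\C$ is an eigenvector of $\Lambda$ with exponents in $mQ$, then $|f|^{-2c/m}$ is locally integrable on $S^\C$.
\end{corollary}

\begin{proof}
The exponents of $f$ lie in one coset of $M_\Lambda$. After division by one of its monomials $\chi^{u_0}$, $f$ is the pull-back of a Laurent polynomial with exponents in $(mQ-u_0)\cap (M_\Lambda\otimes\R)$ under the submersion $S^\C\to\Hom(M_\Lambda,\C^*)$. Apply Proposition \ref{laurent} with $\gamma=c/m$.
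\end{proof}

\sect{Proof of The Main Theorems}

\noindent We begin with two lemmas valid on any Fano manifold. The first is the standard tie-breaking and connectedness argument of Kawamata, Shokurov and Nadel (cf. \cite{N}), carried out equivariantly.

\begin{lemma}\label{val}
If $\alpha_G(X)<c<1$, then there are a $G$-invariant valuation $v=\ord_E$, an integer $m$ and a nonzero $s\in H^0(X,-mK_X)$ such that $A_X(v)<\frac cm v(s)$.
\end{lemma}

\begin{proof}
Choose a $G$-invariant $V\subset H^0(X,-m_0K_X)$ with $c_X(V)<c$. Let $\pi:Y\to X$ be a projective $G$-equivariant log resolution of its base ideal, and let the $E_i$ be the exceptional divisors and the fixed components. Blow up the strata of $\sum E_i$ in order of increasing dimension. After this we may assume that distinct $E_i$ in the same $G$-orbit are disjoint.

Put $A_i=A_X(\ord_{E_i})$ and $f_i=\ord_{E_i}(V)/m_0$. Then $-\pi^*K_X-\sum f_iE_i$ is nef, and $\min A_i/f_i=c_X(V)$. Choose rational numbers $e_i>0$, constant on $G$-orbits, such that $-\pi^*K_X-\sum e_iE_i$ is ample. Ampleness is an open condition, so we may arrange that $e_i/A_i$ takes different values on different orbits. Let $g_i=(1-\epsilon)f_i+\epsilon e_i$ with $\epsilon>0$ small and rational. Then $-\pi^*K_X-\sum g_iE_i$ is ample, $c'=\min A_i/g_i$ is less than $c$, and the minimum is attained on exactly one orbit. Let $E$ be the sum of the divisors in that orbit.

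We have
$$K_Y+\Big\lceil-\pi^*K_X-c'\sum g_iE_i\Big\rceil=\sum\lceil A_i-1-c'g_i\rceil E_i=F-E,$$
where $F$ is effective, exceptional, and has no component in common with $E$. The $\Q$-divisor being rounded on the left is ample, because $c'<1$. By Kawamata-Viehweg vanishing, $\C=H^0(Y,F)$ maps onto $H^0(E,F|_E)$. The components of $E$ are disjoint and each contributes to the latter space. Hence $E$ is irreducible, and $v=\ord_E$ is $G$-invariant. Finally, a multiple of $-\pi^*K_X-\sum g_iE_i$ is effective, which gives $m$ and $s$ with $v(s)\ge mA_X(v)/c'$.
\end{proof}

\begin{lemma}\label{central}
If a compact torus $S\subset\Aut(X)$ commutes with $G$, then $\alpha_{GS}(X)=\alpha_G(X)$.
\end{lemma}

\begin{proof}
Let $V$ be $G$-invariant. The closure of its $S^\C$-orbit in the Grassmannian consists of $G$-invariant subspaces, and it contains an $S^\C$-fixed point $V_0$. By Theorem \ref{dk}, $c_X(V_0)\le c_X(V)$. So $\alpha_{GS}(X)\le\alpha_G(X)$, and the reverse inequality is clear.
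\end{proof}

\noindent For the rest of this section $X$ is toric. The upper bound given by the next lemma is known \cite{JR}. We include a proof because we need the subspace to be a weight space.

\begin{lemma}\label{upper}
Suppose $\Sigma^H\ne\{0\}$. Then $a(H)\le\frac12$, and there is an $H$-invariant $w\in N$ such that, for every $m\geq 1$, some weight space $V\subset H^0(X,-mK_X)$ of $w$ satisfies $c_X(V)\le a(H)$.
\end{lemma}

\begin{proof}
A line fixed pointwise by $H$ meets $\partial\Sigma$ in two points $u$ and $-tu$, with $0<t\le1$. For some $i$ we have $\pr{-tu}{b_i}=-1$, so $\pr u{b_i}\ge1$. Thus $a(H)\le\frac12$.

Now choose $u\in\Sigma^H$ and $i$ so that $\kappa=\pr u{b_i}$ is maximal, and put $w=\sum_{h\in H}hb_i$. Then $\pr uw=|H|\kappa>0$, and $\pr\cdot w\ge-|H|$ on $\Sigma$. Write $w=\sum w_jb_j$ in the generators of a maximal cone containing $w$, and let $p=\sum w_j$. At the corresponding vertex of $\Sigma$ we have $\pr\cdot w=-p$, so $p\le|H|$.

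Let $V$ be spanned by the monomials on the face of $m\Sigma$ where $\pr\cdot w$ is maximal. It is nonzero because $\Sigma$ has integral vertices. The monomial valuation $v_w$ has log discrepancy $p$, and $v_w(V)/m\ge|H|\kappa+p\ge(1+\kappa)p$. Hence $c_X(V)\le1/(1+\kappa)=a(H)$.
\end{proof}

\noindent The number $n+1$ enters through Minkowski's inequality for the barycenter, as it does in the comparison of the $\alpha$- and $\delta$-invariants in \cite{BJ}.

\begin{lemma}\label{bary}
If $G\supset T[k]$, then $\lambda(G)\ge\frac k{n+1}a(H)$.
\end{lemma}

\begin{proof}
The barycenter $o$ of $\Sigma$ lies in $\Sigma^H$. As for any convex body, $\Sigma-o\subset-n(\Sigma-o)$. The affine functions $\ell_i=1+\pr\cdot{b_i}$ are nonnegative on $\Sigma$, so they satisfy $\ell_i\le(n+1)\ell_i(o)\le(n+1)/a(H)$ there.

Suppose that $u,u'\in\Sigma$, $t>0$, and $t(u-u')$ is a nonzero element of $M_G\subset kM$. Its pairing with some $b_i$ is positive, hence at least $k$. Therefore $k\le t(\ell_i(u)-\ell_i(u'))\le t(n+1)/a(H)$.
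\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Every nonzero $G$-invariant subspace contains an eigenvector of $G\cap T$. So Corollary \ref{eigen} gives $\beta_G(X)\ge\lambda(G)$. Clearly $\alpha_G(X)\le\beta_G(X)$. Apply (\ref{sand}) to $\C s_B^m$ if $\Sigma^H=\{0\}$, and otherwise to the subspace in Lemma \ref{upper}, which is $G$-invariant because $w$ commutes with $G$. This gives
\begin{equation}\label{up}
\alpha_G(X)\le\alpha_{m,G}(X)\le a(H)\qquad\text{for all }m\ge1 .
\end{equation}

Suppose that $\alpha_G(X)<c<\min\{a(H),\beta_G(X)\}$. In particular $c<1$. We shall split an invariant valuation into a toric part and a part which sees only the open orbit; compare the twists of valuations in \cite{L}.

Let $S$ be the identity component of $K(T)^H$. It commutes with $G$. By Lemmas \ref{central} and \ref{val}, there are a $GS$-invariant valuation $v=\ord_E$ and an integer $m$ such that the $GS$-invariant space
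$$\{s\in H^0(X,-mK_X)\mid A_X(v)<\tfrac cmv(s)\}$$
is nonzero. Let $V$ be a nonzero weight space of $S$ in it. Then $V$ is $G$-invariant, so $|V|^{-2c/m}$ is locally integrable on $T$.

Define $w\in N$ by $\pr uw=v(\chi^u)$. Since $v$ is $G$-invariant, $w$ is $H$-invariant, and so it is a one-parameter subgroup of $S^\C$. Hence $V=\chi^{u_0}V's_B^m$, where $u_0\in m\Sigma\cap M$ and $V'$ is a space of Laurent polynomials with exponents in $w^\perp$. Write $w=\sum w_jb_j$, with $w_j\ge0$, in a maximal cone containing $w$. Then $v$ has a center on the corresponding affine chart, and $p:=v(s_B)=\sum w_j$. We claim that
\begin{equation}\label{claim}
A_X(v)\ge p+\tfrac cm\,v(V').
\end{equation}

If $w=0$, then $p=0$ and $v$ has a center on $T$, so (\ref{claim}) follows from integrability on $T$. If $w\ne0$, choose a basis $z_1,\dots,z_n$ of characters in which $w=(q,0,\dots,0)$ with $q>0$. Then $v$ has a center on $U=\C\times(\C^*)^{n-1}$, and $V'$ does not involve $z_1$. By Fubini's theorem, $|z_1|^{-2+2\epsilon}|V'|^{-2c/m}$ is locally integrable on $U$ for all $\epsilon>0$. Thus $A_U(v)\ge q+\frac cmv(V')$. The order of $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$ along $E$ equals both $A_U(v)-1-q$ and $A_X(v)-1-p$. This proves (\ref{claim}).

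On the other hand,
$$A_X(v)<\tfrac cmv(V)=\tfrac cm\big(\pr{u_0}w+v(V')+mp\big).$$
Let $\overline u\in\Sigma^H$ be the average of the $H$-orbit of $u_0/m$, so that $\pr{\overline u}w=\pr{u_0}w/m$. Comparing with (\ref{claim}), we obtain
$$p<c\big(\pr{\overline u}w+p\big)=c\sum w_j\big(1+\pr{\overline u}{b_j}\big)\le\frac{c\,p}{a(H)}\le p ,$$
a contradiction. So $\alpha_G(X)=\min\{a(H),\beta_G(X)\}$. The remaining assertions follow from (\ref{up}) and Lemma \ref{bary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
Let $G=T[k]\rtimes H$. By Theorem \ref{norm} for $G$ and for $H$, the first formula follows once we show that $\beta_G(X)=k\beta_H(X)$.

The map $\pi(t)=t^k$ of $T$ is an $H$-equivariant covering. If $V$ is $H$-invariant of level $m$, then $\pi^*V$ is $G$-invariant of level $km$, and $c_T(\pi^*V)=kc_T(V)$. Conversely, let $V$ be $G$-invariant of level $m$. The $k$-th powers of the $T[k]$-eigenvectors in $V$ span an $H$-invariant space $V_1$ of level $km$, and $|V_1|$ is comparable to $|V|^k$. The exponents in $V_1$ lie in $kM$, so $V_1=\pi^*V_2$ with $V_2$ an $H$-invariant space of level $m$. Thus $c_T(V)=c_T(V_1)=kc_T(V_2)$.

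For the second formula we must show that $\beta_H(X)\le\lambda$, where $\lambda=\lambda(H)$. This number is rational, and there are rational points $u,u'\in\Sigma$ with $0\ne\mu=\lambda(u-u')\in M$. Let $D=\sum\max\{\pr\mu{b_i},0\}D_i$ be the divisor of zeros of $\chi^\mu$. Since $\ell_i(u)\ge\max\{\pr\mu{b_i},0\}/\lambda$ and $\sum\ell_i(u)D_i\sim_\Q-K_X$, the class $-K_X-D/\lambda$ is $\Q$-effective.

It is now enough to find an $H$-invariant effective divisor $C\sim D$ which meets $T$. Indeed, for divisible $m$ the sections vanishing on $\frac m\lambda C$ then form a nonzero $H$-invariant space $V$ with $c_T(V)\le\lambda$. If $H\subset\{\pm1\}$, let $C$ be the closure of $\{\chi^\mu=1\}$. If $H$ fixes the class of $D$, define $C$ by the sum of all monomials of that class in the homogeneous coordinates of $X$, recalled below. The group $H$ permutes these monomials. There are at least two of them, so their sum has a zero on $T$.
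\end{proof}

\bigskip
\noindent We now leave the normalizer. By Cox \cite[Theorems 2.1 and 4.2]{C}, $X=(\C^d\setminus Z)/L$, where $L=\Hom(\Pic X,\C^*)\subset(\C^*)^d$ is a torus of dimension $d-n$. A point lies outside $Z$ exactly when the $b_i$ corresponding to its vanishing coordinates generate a cone of the fan. The normalizer $\widetilde{\Aut}(X)$ of $L$ in $\Aut(\C^d\setminus Z)$ is an affine algebraic group, and there is an exact sequence
$$1\to L\to\widetilde{\Aut}(X)\to\Aut(X)\to1 .$$
This group acts on the $\Pic(X)$-graded ring $R=\C[x_1,\dots,x_d]$ and permutes the graded pieces. These pieces are the spaces of sections of the line bundles on $X$; in particular $R_0=\C$.

Let $G\supset T[k]$ be compact. Its preimage in $\widetilde{\Aut}(X)$ contains the group $\mu_k^d$ of diagonal matrices of order dividing $k$. Choose a maximal compact subgroup $\widetilde G$ of the preimage which contains $\mu_k^d$. It maps onto $G$ and contains the compact torus $K(L)$ of $L$. The next proof uses a classical device from the theory of reflection groups, namely restriction to the plane spanned by two reflection axes.

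\begin{proposition}\label{blocks}
If $k\ge6$, then $\widetilde G$ preserves $\cE=\bigoplus\C x_i$, and there is a partition $\{1,\dots,d\}=I_1\sqcup\dots\sqcup I_r$ with the following properties. The group $\widetilde G$ permutes the spaces $\cE_j=\bigoplus_{i\in I_j}\C x_i$. It contains $\prod SU(\cE_j)$, taken with respect to an invariant inner product. It is generated by this subgroup and by monomial matrices.
\end{proposition}

\begin{proof}
The ideal $\fm=(x_1,\dots,x_d)$ is the sum of the graded pieces of nonzero degree, so it is $\widetilde G$-invariant. Choose an invariant complement to $\fm^2$ in $\fm$. It has a basis $x_i+q_i$, where $q_i\in\fm^2$ transforms like $x_i$ under $K(L)$ and $\mu_k^d$. A monomial of $q_i$ therefore has the same degree as $x_i$, and contains $x_i$ to a power congruent to $1$ modulo $k$. Since $R_0=\C$, it equals $x_i$, which is not in $\fm^2$. So $q_i=0$ and $\cE$ is invariant.

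Fix an invariant inner product on $\cE$. The $x_i$ are orthogonal, because $\mu_k^d$ acts on them by distinct characters. For a line $l\subset\cE$ let $r_l$ act by $e^{2\pi i/k}$ on $l$ and trivially on $l^\perp$. The set $\cL=\{l\mid r_l\in\widetilde G\}$ is closed and $\widetilde G$-invariant, and it contains the axes $\C x_i$. Call a nonzero subspace \emph{full} if all its lines belong to $\cL$.

Let $l,l'\in\cL$ be distinct and not orthogonal. Then $r_l$ and $r_{l'}$ act trivially on $(l+l')^\perp$. On the sphere of lines in $l+l'$ they act as rotations of order $k\ge6$ about different axes. No proper closed subgroup of $SO(3)$ contains two such rotations, since it either lies in $O(2)$ or is tetrahedral, octahedral or icosahedral. So the closed group generated by $r_l$ and $r_{l'}$ maps onto $SO(3)$. Taking commutators, we get $SU(l+l')\subset\widetilde G$. In particular $l+l'$ is full.

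If $U$ is full and $l\in\cL$ is not orthogonal to $U$, then $U+l$ is full. Indeed, the spaces $l+l'$, with $l'\subset U$ not orthogonal to $l$, cover a dense subset of $U+l$. Thus if $U$ is a maximal full subspace, every line of $\cL$ lies in $U$ or in $U^\perp$. It follows that the maximal full subspaces are mutually orthogonal. Each axis lies in one of them, so they are the spaces $\cE_j$ of a partition, and $\widetilde G$ permutes them.

The group $SU(\cE_j)$ is generated by the special unitary groups of the planes in $\cE_j$, so it lies in $\widetilde G$. Finally, any $g\in\widetilde G$ carries the axes of each $\cE_j$ to orthogonal lines in some $\cE_{j'}$. Multiplying $g$ by an element of $\prod SU(\cE_j)$ therefore makes it monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{norm}, $\alpha_G(X)\ge\alpha_{G\cap N(T)}(X)=a(H)$. In view of (\ref{sand}), it suffices to show that either $(a)$ holds, or for every $m$ there is a $G$-invariant $V$ of level $m$ with $c_X(V)\le a(H)$.

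By Proposition \ref{blocks}, $G$ is generated by $G\cap N(T)$ and the image of $\prod SU(\cE_j)$. The latter group is connected and normalizes $L$, so it centralizes $L$. Hence $L$ acts on each $\cE_j$ by scalars.

Suppose first that $\Sigma^H\ne\{0\}$, and take $w$ and $V$ from Lemma \ref{upper}. If $i\ne i'$ lie in the same $I_j$, then $x_i/x_{i'}$ is a character $\chi^u$ of $T$. A monomial matrix in $SU(\cE_j)$ which exchanges the two axes gives an element $h\in H$ with $hu=-u$. Since $w$ is $H$-invariant, $\pr uw=0$. So any lift of $w$ to $(\C^*)^d$ is scalar on each $\cE_j$. Thus $w$ commutes with all of $G$, and its weight space $V$ is $G$-invariant.

Suppose next that $\Sigma^H=\{0\}$, so that $a(H)=1$. Let $V\subset R$ be the space of polynomials which, for every $j$, are homogeneous of degree $m|I_j|$ in the variables $x_i$, $i\in I_j$. It lies in the graded piece of $(x_1\cdots x_d)^m$, so it is a $G$-invariant subspace of $H^0(X,-mK_X)$. If $\bigcap_{i\in I_j}D_i\ne\emptyset$ for some $j$, then $V$ vanishes to order at least $m|I_j|$ along this submanifold of codimension $|I_j|$. Hence $c_X(V)\le1$.

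Otherwise $\C^d\setminus Z\subset\prod_j(\C^{I_j}\setminus\{0\})$. Equality holds, because the left side contains $(\C^*)^d$ and is invariant under $\prod SU(\cE_j)$. The largest number of vanishing coordinates of a point is then both $n$ and $d-r$. So $\dim L=r$, and $L$ is the whole group of scalars on the blocks. Thus $X=\prod\C P^{|I_j|-1}$, and $G$ is transitive. All invariant potentials are then constant, which gives $(a)$.

The examples with $k<\max\{n+1,6\}$ are given in \S6.
\end{proof}

\sect{Arbitrary compact groups}

\noindent In this section $X$ is any Fano manifold. Let $S\subset\Aut(X)$ be a compact torus. Since the anticanonical ring is finitely generated, there is a polytope $Q$ such that the weights of $S$ on $H^0(X,-mK_X)$ lie in $mQ$ for all $m$.

\begin{proposition}\label{symm}
Let $G\subset\Aut(X)$ be a compact group normalizing $S$, and let $0<c<\alpha_{GS}(X)$. If no nonzero character in $c(Q-Q)$ is trivial on $G\cap S$, then $c\le\alpha_G(X)$.
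\end{proposition}

\begin{proof}
Let $V\subset H^0(X,-mK_X)$ be $G$-invariant. Choose a basis $s_j$ of eigenvectors of $G\cap S$, and let $s_j=\sum_us_{j,u}$ be the decomposition into $S$-weights. The span $V'$ of all the $s_{j,u}$ is $GS$-invariant.

Fix a relatively compact nonempty open set $U\subset S^\C$, and let $u$ run over the weights occurring in one $s_j$. Corollary \ref{eigen} applies to every nonzero polynomial $\sum a_u\chi^u$, even with a slightly larger $c$. By Theorem \ref{dk} and compactness of the unit sphere of coefficients,
$$\int_U\Big|\sum a_u\chi^u(t)\Big|^{-2c/m}dt\le C\Big(\sum|a_u|^2\Big)^{-c/m}.$$
At a point $x\in X$ apply this to $(t\cdot s_j)(x)=\sum\chi^u(t)s_{j,u}(x)$, with $j$ chosen to maximize $\sum_u|s_{j,u}(x)|^2$. Integrating over $X$, we get
$$\int_U\int_X\Big(\sum_j|t\cdot s_j|^2\Big)^{-c/m}\omega^n\,dt\le C'\int_X|V'|^{-2c/m}\omega^n<\infty .$$
So $c\le c_X(t\cdot V)=c_X(V)$ for some $t$, and Theorem \ref{dem} completes the proof.
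\end{proof}

\noindent We also use two facts about the Hausdorff topology on the compact space of closed subgroups of a compact Lie group. First, if $G_i\to G$, then for large $i$ the $G_i$ can be conjugated into $G$ by elements tending to $1$ \cite{MZ}. Second, a compact Lie group with semisimple Lie algebra is not a limit of proper closed subgroups \cite[Ch. IV, \S3]{tD}.

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose the numbers $\alpha_{G_i}(X)$, $i\ge1$, are all distinct. We may conjugate the $G_i$ into one maximal compact subgroup of the linear algebraic group $\Aut(X)$. Passing to a subsequence and conjugating again, we may assume that $G_i\to G$ and $G_i\subset G$. Let $S$ be the identity component of the center of $G^0$, and let $D=[G^0,G^0]$. The second fact, applied to $G/S$, gives $G_iS=G$ for large $i$.

If $S$ is trivial, this is already a contradiction. Otherwise the fixed locus of $S$ is a nonempty proper $G$-invariant subvariety. The sections vanishing on it show that $\alpha=\alpha_G(X)$ is finite.

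Taking commutators in the Lie algebra of $G=G_iS$, we find $D\subset G_i$. Hence $D(G_i\cap S)=G_i\cap G^0$, and these groups tend to $G^0$. A nonzero character $\chi$ of $S$ is therefore trivial on $G_i\cap S$ for only finitely many $i$, because $D\ker\chi$ is a proper closed subgroup of $G^0$. The set $\alpha(Q-Q)$ contains only finitely many characters. So Proposition \ref{symm} gives $\alpha_{G_i}(X)=\alpha$ for all large $i$, a contradiction.
\end{proof}

\sect{Examples}

\noindent We first show that the bound on $k$ in Theorem \ref{main} cannot be lowered.

\bigskip
\noindent {\bf The case $k\le n$.} Let $X=\C P^n$ and $H=W(X)=S_{n+1}$, so that $a(H)=1$. The edges of $\Sigma$ have lattice length $n+1$. Together with Lemma \ref{bary}, this gives $\lambda(H)=\frac1{n+1}$. By Corollary \ref{split},
$$\alpha_{T[k]\rtimes S_{n+1}}(\C P^n)=\min\Big\{1,\frac k{n+1}\Big\},$$
which is less than $a(H)$ for $k\le n$.

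\bigskip
\noindent {\bf The case $k\le5$.} Let $\Gamma\subset SO(3)$ be an octahedral or icosahedral group containing $z\mapsto e^{2\pi i/k}z$. Its orbits on $\C P^1$ have at least $6$ points. Let $X=(\C P^1)^n$ and $G=\Gamma^n\supset T[k]$. We show by induction on $n$ that $\alpha_G(X)\ge3$, which exceeds $a(H)$.

Let $V$ be $G$-invariant of level $m$, and let $c<3$. Write $V=sV_1$, where $s$ defines the part of the fixed divisor made of fibers of the first projection. This part comes from a $\Gamma$-invariant divisor of degree at most $2m$ on $\C P^1$. Its multiplicities are therefore at most $m/3$, and $|s|^{-2c/m}$ is integrable on $\C P^1$. The restriction of $V_1$ to each fiber is nonzero and $\Gamma^{n-1}$-invariant. By induction (trivially if $n=1$) and Theorem \ref{dk}, the fiber integrals of $|V_1|^{-2c/m}$ are bounded. Fubini's theorem gives $c_X(V)\ge c$. This finishes the proof of Theorem \ref{main}.

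\bigskip
\noindent {\bf Surfaces.} For $H=W(X)$ and $G=T[k]\rtimes H$, the values of $\alpha_G(X)$ are as follows. The last column is Song's value $a(H)$.
\begin{center}
\begin{tabular}{l|c|ccc}
$X$&$\lambda(H)$&$k=1$&$k=2$&$k\ge3$\\ \hline
$\C P^2$&$1/3$&$1/3$&$2/3$&$1$\\
$\C P^1\times\C P^1$&$1/2$&$1/2$&$1$&$1$\\
$\C P^2\#1\overline{\C P^2}$&$1/3$&$1/3$&$1/2$&$1/2$\\
$\C P^2\#2\overline{\C P^2}$&$1/2$&$1/3$&$1/3$&$1/3$\\
$\C P^2\#3\overline{\C P^2}$&$1/2$&$2/3$&$1$&$1$
\end{tabular}
\end{center}
By Corollary \ref{split}, only $k=1$ has to be checked. In the first and third rows $H$ acts trivially on $\Pic(X)$. In the fourth row $\lambda(H)\ge a(H)$. In the second row the lower bound $\lambda(H)$ is attained by the invariant anticanonical divisor $2\{z_1=1\}+2\{z_2=1\}$.

In the last row, the curves $z_1=1$, $z_2=1$, $z_1=z_2$ form an invariant anticanonical divisor with a triple point, so $\alpha_H(X)\le\frac23$. Suppose the inequality were strict, and take $v$ from Lemma \ref{val} with $c=\frac23$. Its center is not a curve, since the class of an invariant curve is a positive integer multiple of $-K_X$. So the center is the only fixed point, $1\in T$. There is no invariant tangent direction at this point, so $v$ is the multiplicity there and $A_X(v)=2$. But a plane curve of degree $3m$ has multiplicity at most $3m$, a contradiction. In particular, $\beta_G(X)$ can be larger than $\lambda(G)$.

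\bigskip
\noindent {\bf Two groups with the same combinatorial data.} Let $X=P(\C^2\otimes\C^2)=\C P^3$, and put
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The subgroups $G_1=\langle\sigma\otimes1,1\otimes\sigma\rangle$ and $G_2=\langle\sigma\otimes1,\tau\otimes\sigma\rangle$ of $N(T)$ meet $T$ trivially and have the same image in $W(X)$. Corollary \ref{split} gives $\alpha_{G_1}(X)=\frac14$.

The generators of $G_2$ are anticommuting involutions, so $G_2$ is conjugate to $G_3=\langle\sigma\otimes1,\tau\otimes1\rangle$. This group commutes with the circle $S=\{1\otimes\mathrm{diag}(1,e^{i\theta})\}$. No ratio $x_i/x_j$ with $i\ne j$ is invariant under $G_3S\cap T$, so $\lambda(G_3S)\ge\frac12$. Also $a(\langle\sigma\otimes1\rangle)=\frac12$. Lemma \ref{central} and Theorem \ref{norm} now give $\alpha_{G_2}(X)=\frac12$. Thus for general $G\subset N(T)$, the invariant $\alpha_G(X)$ is not determined by $H$ and $G\cap T$.

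\begin{thebibliography}{MZ}
\bibitem[A]{A} F. Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. 2016, 4418--4448.
\bibitem[AI]{AI} F. Ambro and A. Ito, \emph{Successive minima of line bundles}, arXiv:1901.09341.
\bibitem[BS]{BS} V. Batyrev and E. Selivanova, \emph{Einstein-K\"ahler metrics on symmetric toric Fano manifolds}, J. Reine Angew. Math. 512 (1999), 225--236.
\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020), 107062.
\bibitem[CS]{CS} I. Cheltsov and K. Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math. Surveys 63 (2008), 859--958.
\bibitem[C]{C} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50; erratum, ibid. 23 (2014), 393--398.
\bibitem[D]{D} T. Delcroix, \emph{Alpha-invariant of toric line bundles}, arXiv:1409.0961.
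\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.
\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.
\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.
\bibitem[G]{G} A. Golota, \emph{Delta-invariants for Fano varieties with large automorphism groups}, arXiv:1907.06261.
\bibitem[H1]{H1} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem[H2]{H2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem[JR]{JR} C. Jin and Y. A. Rubinstein, \emph{Tian's stabilization problem for toric Fanos}, arXiv:2403.17262.
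\bibitem[K]{K} J. Koll\'ar, \emph{Shafarevich Maps and Automorphic Forms}, Princeton Univ. Press, 1995.
\bibitem[L]{L} C. Li, \emph{$G$-uniform stability and K\"ahler-Einstein metrics on Fano varieties}, Invent. Math. 227 (2022), 661--744.
\bibitem[LZ]{LZ} Y. Li and X. Zhu, \emph{Tian's $\alpha_{m,k}^{\hat K}$-invariants on group compactifications}, arXiv:1811.12021.
\bibitem[MZ]{MZ} D. Montgomery and L. Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942), 448--452.
\bibitem[N]{N} A. Nadel, \emph{Multiplier ideal sheaves and K\"ahler-Einstein metrics of positive scalar curvature}, Ann. of Math. 132 (1990), 549--596.
\bibitem[Nz]{Nz} F. Nazarov, \emph{The H\"ormander proof of the Bourgain-Milman theorem}, Lecture Notes in Math. 2050, Springer, 2012, 335--343.
\bibitem[S]{S} J. Song, \emph{The $\alpha$-invariant on toric Fano manifolds}, Amer. J. Math. 127 (2005), 1247--1259.
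\bibitem[T1]{T1} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. 89 (1987), 225--246.
\bibitem[T2]{T2} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.
\bibitem[Y]{Y} C. Yin, \emph{Valuative invariants for linearized line bundles on a spherical variety}, arXiv:2402.00269.
\end{thebibliography}

\end{document}
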